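\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Why Does One Extreme Type Decide\\ Whether Mediation Works?\\[0.4em]
\large A Short Proof of the Dai--Merotto Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{DM} determine when a mediator can change behavior in a symmetric linear-quadratic game with strategic complements and independent private values. We give a short, self-contained proof of their characterization. Both of its impossibility statements come from one kind of deviation, in which a player ignores her type and sends a random report. Drawing the report from the prior rules out communication under misaligned differences. Drawing it from the prior weighted by distance to the extreme type yields the exact separation threshold. For the converse, the mediator simply announces whether all reports lie on the extreme type's side of a cutoff. The proof needs no symmetrization, no envelope formula, no covariance matrices, and no separate treatment of boundary cases.
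\end{abstract}

\section{Introduction}

A firm that sends private data to an intermediary hopes to learn something about its rivals. It also knows that the data will affect what those rivals do, which gives it a reason to lie. An intermediary who cannot verify reports, pay for them, or enforce its advice has only information to offer in return for honesty.

\citet{DM} settle when this is enough in linear-quadratic games with strategic complements. If the types who want to act more care less about raising their opponents' actions, mediation achieves nothing under any prior. In all other cases, mediation can change the outcome exactly when one endpoint of the type space is far enough from the mean. Their proof draws on seven lemmas and two propositions. It symmetrizes the equilibrium, bounds the variance of actions from above through a Schur complement, bounds it from below through an envelope formula, and compares the two bounds. Its construction uses a randomized announcement. Both directions require an extra argument for boundary parameters.

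This paper proves the same characterization (Theorems~\ref{thm:mis} and~\ref{thm:al}), under the same assumptions, by a more direct route. We measure each action by its departure from the no-information action, and we scale types to have mean zero and extreme value $-1$. The payoff coefficients then collapse to two numbers, apart from the strength of complementarity (Proposition~\ref{prop:IC}).

The main step is to test an equilibrium against random reports (Proposition~\ref{prop:moments}). A player can draw her report $t$, independently of her type, with density $1$ or $1+t$ relative to the prior. Her expected payoff from either deviation is immediate to compute. Together with one inequality from obedience, the first deviation gives the condition on preferences and the second gives the condition on the prior. This also explains the role of the endpoint: it limits how far the prior can be tilted before the density turns negative.

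For sufficiency, we remove the randomization from Dai and Merotto's mechanism. The recommendations then have a one-line formula, and a single application of the intermediate value theorem covers all parameters. In particular, whenever some mediator can change the outcome, a deterministic one can.

\paragraph{Related literature.}
Communication equilibrium is due to \citet{Myerson} and \citet{Forges}. The two theorems belong to \citet{DM}, whose proof is the only earlier one we know. Several of our ingredients also come from that paper. Our Proposition~\ref{prop:IC} is their Proposition~1 in different coordinates. They use a report drawn from the prior to prove a welfare result, their Proposition~2. Closest to our necessity argument is their treatment of two players with a quadratic externality, in Proposition~7(ii). It contains a symmetric two-player form of inequality \eqref{eq:ob} below and also weights squared departures by distance to the extreme type, but it handles truth-telling through monotonicity and a case distinction. What we add is the tilted random report, which replaces that analysis for any number of players and any equilibrium, and the observation that the construction works without randomization.

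Threshold mechanisms of the kind we use go back to the Cournot model of \citet{GP}. Turning obedience into restrictions on first and second moments is standard in linear-quadratic information design \citep{BM,MU}. In sender-receiver games, \citet{CD} express truth-telling as a covariance condition, which is similar in spirit to our averaged constraints. We mention these papers for credit; the proofs invoke none of their results.

\paragraph{Outline of the paper.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:IC} normalizes the game and states the consequences of incentive compatibility. Section~\ref{sec:main} presents the two theorems, and Section~\ref{sec:concl} concludes. The appendices contain complete proofs.

\section{Model}\label{sec:model}

\subsection{Baseline Game}

The model is that of \citet{DM}. Each of $n\ge2$ players privately observes a type $\theta_i$ and picks an action $a_i\in\R$. Types are i.i.d., and their prior is atomless, has support $[\theta_L,\theta_H]$, and has mean $\mu$. With $A_{-i}\coloneqq\sum_{j\ne i}a_j$, payoffs are
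\begin{equation}\label{eq:payoff}
u_i(\theta_i,a)=\bigl(\alpha+\phi\theta_i+\rho A_{-i}-\tfrac12a_i\bigr)a_i+(\beta+\psi\theta_i)A_{-i}+g(\theta_i).
\end{equation}
Here $\alpha,\beta,\psi\in\R$, $\phi\ne0$, $g$ is integrable, and $\chi\coloneqq\rho(n-1)\in(0,1)$.

\subsection{Mediated Communication}

A \emph{mechanism} maps each profile of reported types to a distribution over action profiles $a$, and privately recommends $a_i$ to player $i$. It is a \emph{communication equilibrium} (CE) if, against truthful and obedient opponents, no type of any player gains by sending some report and then playing some measurable function of her recommendation. Its \emph{outcome} is the joint law of types and actions under truthful and obedient play, and $\E$ denotes expectation under this law. As in \citet{DM}, recommendations are required to have finite first moments ex ante and finite second moments given any one player's report.

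\subsection{Benchmark Outcome}

Without communication, the equilibrium actions are
\[
a_i^{NI}(\theta_i)=\bar a+\phi(\theta_i-\mu),\qquad \bar a\coloneqq\frac{\alpha+\phi\mu}{1-\chi}.
\]
A CE is \emph{informative} if its outcome differs from this one, that is, if $a_i\ne a_i^{NI}(\theta_i)$ with positive probability for some $i$. At the benchmark, the marginal value of $A_{-i}$ to type $\theta_i$ is
\begin{equation}\label{eq:marginal}
\rho a_i^{NI}(\theta_i)+\beta+\psi\theta_i=\overline V_A+V_{\theta A}(\theta_i-\mu),
\end{equation}
where $\overline V_A\coloneqq\rho\bar a+\beta+\psi\mu$ and $V_{\theta A}\coloneqq\rho\phi+\psi$. The \emph{extreme type} $\theta_{ext}$ is $\theta_L$ when $\phi\overline V_A\ge0$ and $\theta_H$ when $\phi\overline V_A<0$.

\section{Incentive Compatibility and Random Reports}\label{sec:IC}

Let $L\coloneqq\mu-\theta_{ext}$, which is nonzero and may have either sign. Define
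\[
x_i\coloneqq\frac{\theta_i-\mu}{L},\qquad
r_i\coloneqq\frac{a_i-a_i^{NI}(\theta_i)}{\phi L},\qquad
b\coloneqq\frac{\overline V_A}{\rho\phi L},\qquad
c\coloneqq\frac{V_{\theta A}}{\rho\phi}.
\]
The normalized type $x_i$ has mean zero and support $[-1,\bar x]$ for some $\bar x>0$. We write $F$ for its CDF. The choice of $\theta_{ext}$ makes $b\ge0$. We call $r_i$ the \emph{departure} of player $i$, so a CE is informative exactly when some departure is nonzero with positive probability. Opponents enter player $i$'s payoff through
\[
Z_i\coloneqq\rho\sum_{j\ne i}(x_j+r_j).
\]

From now on, reports are normalized like types, and a recommendation is recorded as the departure $r_i$ from the no-information action of the \emph{reported} type. Let $\E_i^t$ denote expectation when $i$ reports $t$ and the others are truthful and obedient. Types are independent, so $\E_i^t$ does not depend on $i$'s true type.

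\begin{proposition}\label{prop:IC}
A mechanism is a CE if and only if, for all $i$ and all $x,t\in[-1,\bar x]$,
\begin{gather}
r_i=\E_i^t[Z_i\mid r_i]\quad\text{almost surely after report $t$},\tag{OB}\label{eq:OB}\\
W_i(x,x)\ge W_i(x,t),\quad\text{where }W_i(x,t)\coloneqq\E_i^t\bigl[\tfrac12r_i^2+(b+cx)r_i\bigr].\tag{TT}\label{eq:TT}
\end{gather}
\end{proposition}

The point is that the best departure does not depend on the true type. A player who lies still wants to use the recommended departure, so $W_i(x,t)$ is the normalized value of report $t$ to type $x$.

Two moments are enough to prove impossibility:
\[
Q\coloneqq\sum_i\E[r_i^2],\qquad C\coloneqq\sum_i\E[x_ir_i].
\]

\begin{proposition}\label{prop:moments}
In every CE, $Q$ is finite and
\begin{align}
C&\ge(1-\chi)Q,\label{eq:ob}\\
cC&\ge0,\label{eq:prior}\\
\tfrac12Q+cC&\ge bC+\tfrac12\sum_i\E\bigl[(1+x_i)r_i^2\bigr].\label{eq:tilt}
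\end{align}
\end{proposition}

Inequality \eqref{eq:ob} comes from obedience. Inequality \eqref{eq:prior} says that players do not gain by drawing their reports from $F$. Inequality \eqref{eq:tilt} says the same about the tilted distribution $(1+t)\de F(t)$.

\section{Informative Communication}\label{sec:main}

\subsection{Impossibility under Misaligned Differences}

\begin{definition}
Differences are \emph{aligned} when $\phi V_{\theta A}\ge0$ and \emph{misaligned} when $\phi V_{\theta A}<0$.
\end{definition}

In our notation, alignment means $c\ge0$.

\begin{theorem}[\citealp{DM}, Theorem 1]\label{thm:mis}
Fix the payoff parameters. Differences are misaligned if and only if no atomless prior on a bounded interval admits an informative CE.
\end{theorem}

By \eqref{eq:ob}, an informative CE makes departures covary positively with own types. A report drawn from the prior removes this covariance and leaves the distribution of departures unchanged. When $c<0$ the covariance is costly, so the deviation pays.

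\subsection{Possibility under Aligned Differences}

\begin{definition}
The \emph{extreme-type separation condition} is
\begin{equation}\tag{SEP}\label{eq:SEP}
|\mu-\theta_{ext}|>\frac{|\overline V_A|}{\frac{\rho|\phi|}{2(1-\chi)}+|V_{\theta A}|}.
\end{equation}
\end{definition}

Under alignment, $|V_{\theta A}|=\rho|\phi|\,c$ and $|\overline V_A|=\rho|\phi||L|\,b$. Hence \eqref{eq:SEP} is equivalent to
\begin{equation}\label{eq:sep}
b<c+\frac1{2(1-\chi)}.
\end{equation}

\begin{theorem}[\citealp{DM}, Theorem 2]\label{thm:al}
Under aligned differences, \eqref{eq:SEP} is necessary and sufficient for an informative CE to exist.
\end{theorem}

The tilted report favors high types, who receive high departures on average. It earns at least $bC$ in total. Truthful play earns $cC+Q/2$, and obedience caps $Q$ at $C/(1-\chi)$. Comparing the two gives \eqref{eq:sep}.

This argument also suggests the mechanism. Little is lost in these bounds when all players make the same departure and do so mainly when their types are near $-1$. So we let the mediator announce whether every report is below a cutoff. Under \eqref{eq:sep}, the cutoff type prefers to report low when the cutoff is near the bottom. She prefers to report high when it is near the top, and some cutoff in between leaves her indifferent.

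\section{Conclusion}\label{sec:concl}

Although each player has a continuum of truth-telling constraints, two averages of them, together with obedience, decide whether an informative equilibrium exists. If neither random report rules communication out, a deterministic yes-or-no announcement achieves it.

\appendix

\section{Incentive Compatibility}

\begin{proof}[Proof of Proposition~\ref{prop:IC}]
Substitute $a_i=a_i^{NI}(\theta_i)+\phi Lr_i$ and $\rho A_{-i}=\chi\bar a+\phi LZ_i$ into \eqref{eq:payoff}. Since $\alpha+\phi\theta_i+\chi\bar a=a_i^{NI}(\theta_i)$, expanding and using \eqref{eq:marginal} gives
\[
u_i=(\phi L)^2\bigl[r_iZ_i-\tfrac12r_i^2+(b+cx_i)Z_i\bigr]+\text{a function of $\theta_i$ alone}.
\]
We may therefore take the bracket as the payoff. Its last term does not involve player $i$'s action. So after report $t$ and recommendation $r_i$, the unique optimal departure for every true type is $\E_i^t[Z_i\mid r_i]$. Obeying after a truthful report is thus optimal for all types if and only if \eqref{eq:OB} holds for all $t$.

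Given \eqref{eq:OB}, type $x$ does best after any report $t$ by using the recommended departure. Conditioning on $r_i$ replaces $Z_i$ by $r_i$ in the bracket, so her expected payoff is $W_i(x,t)$. The remaining incentive constraints are exactly \eqref{eq:TT}.
\end{proof}

\section{Moment Restrictions}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Taking $x=0$ in \eqref{eq:TT} gives $\frac12\E_i^t[r_i^2]\le W_i(0,0)-b\,\E_i^t[r_i]$. The right side is integrable against $F$ because $\E|r_i|<\infty$. Hence $Q<\infty$.

\medskip\noindent\textbf{Obedience.}
By \eqref{eq:OB}, $r_i=\E[Z_i\mid x_i,r_i]$. Taking expectations yields $\E[r_i]=\rho\sum_{j\ne i}\E[r_j]$. Thus $\max_i|\E[r_i]|\le\chi\max_i|\E[r_i]|$, and $\E[r_i]=0$ for all $i$. Multiplying instead by $x_i$ or by $r_i$, and using $\E[x_ix_j]=0$ for $j\ne i$, yields
\[
\E[x_ir_i]=\rho\sum_{j\ne i}\E[x_ir_j],\qquad
\E[r_i^2]=\rho\sum_{j\ne i}\E[x_jr_i]+\rho\sum_{j\ne i}\E[r_ir_j].
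\]
Sum both identities over $i$. The terms $\E[x_ir_j]$ and $\E[x_jr_i]$ have the same total, and $2r_ir_j\le r_i^2+r_j^2$. Therefore
\[
Q=C+\rho\sum_i\sum_{j\ne i}\E[r_ir_j]\le C+\chi Q,
\]
which is \eqref{eq:ob}.

\medskip\noindent\textbf{Random reports.}
For $\lambda\in\{0,1\}$, $(1+\lambda t)\de F(t)$ is a probability measure, because $F$ has mean zero and lives on $[-1,\bar x]$. Average \eqref{eq:TT}, drawing $x$ from $F$ and $t$ independently from this measure. On the right side, $x$ averages to zero. Using $\E[r_i]=0$ on both sides, we obtain
\[
\tfrac12\E[r_i^2]+c\,\E[x_ir_i]
\;\ge\;\E\bigl[(1+\lambda x_i)\bigl(\tfrac12r_i^2+br_i\bigr)\bigr]
\;=\;\tfrac12\E\bigl[(1+\lambda x_i)r_i^2\bigr]+\lambda b\,\E[x_ir_i].
\]
Summing over $i$ gives \eqref{eq:prior} when $\lambda=0$ and \eqref{eq:tilt} when $\lambda=1$.
\end{proof}

\section{Characterizing Informative Communication}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
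In an informative CE, $Q>0$. Then $C>0$ by \eqref{eq:ob}, and $c\ge0$ by \eqref{eq:prior}. So misaligned differences exclude an informative CE under every prior.

If differences are aligned, take the uniform prior on $[-M,M]$. Then $\mu=0$, so the right side of \eqref{eq:SEP} does not depend on $M$, while the left side equals $M$. For large $M$, Theorem~\ref{thm:al}, proved next, supplies an informative CE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:al}]
Recall that $b,c\ge0$ and that \eqref{eq:SEP} is equivalent to \eqref{eq:sep}.

\medskip\noindent\textbf{Necessity.}
In an informative CE, $Q>0$, so $C>0$ by \eqref{eq:ob}. The prior is atomless, so $1+x_i>0$ almost surely and the sum in \eqref{eq:tilt} is strictly positive. By \eqref{eq:tilt} and \eqref{eq:ob},
\[
bC<cC+\tfrac12Q\le\Bigl(c+\frac1{2(1-\chi)}\Bigr)C.
\]
Dividing by $C$ gives \eqref{eq:sep}.

\medskip\noindent\textbf{Sufficiency.}
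Assume \eqref{eq:sep}. For a cutoff $\omega\in(-1,\bar x)$, put
\[
q\coloneqq F(\omega)\in(0,1),\qquad \zeta\coloneqq q^{n-1},\qquad e\coloneqq-\E[x_i\mid x_i\le\omega]>0.
\]
Let $\ell_i=1$ if player $i$'s report is \emph{low}, meaning at most $\omega$, and $\ell_i=0$ if it is \emph{high}. Let $S\coloneqq\prod_j\ell_j$ indicate that all reports are low. The mediator recommends the departures
\[
r_i\coloneqq d\,\bigl[\chi\zeta q+(1-\chi)\zeta\ell_i-S\bigr],
\qquad
d\coloneqq\frac{\chi e}{(1-\chi)\bigl[1-\chi\zeta q-(1-\chi)\zeta\bigr]}>0.
\]
The scale $d$ is chosen so that, when $S=1$, everyone is recommended $r^*\coloneqq-\chi e/(1-\chi)$. Recommendations are bounded, $r^*\ne0$, and $S=1$ has probability $q^n>0$. So it suffices to verify \eqref{eq:OB} and to find a cutoff at which \eqref{eq:TT} holds.

\smallskip\noindent\underline{\emph{Obedience.}}
Fix player $i$'s report $t$. Then $S$ is Bernoulli with mean $\zeta\ell_i$. For $j\ne i$, $\ell_j$ has mean $q$ and $x_j$ has mean zero. Hence
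\begin{equation}\label{eq:means}
\E_i^t[r_i]=\chi\zeta d\,(q-\ell_i),\qquad \E_i^t[r_j]=\zeta d\,(q-\ell_i),
\end{equation}
and so $r_i-Z_i$ has mean zero. After a high report, $r_i$ is constant and this is \eqref{eq:OB}. After a low report,
\[
\E_i^t[Z_i\mid S=1]=\chi(-e+r^*)=r^*.
\]
Thus $r_i-Z_i$ has mean zero given $S=1$, and therefore also given $S=0$. Since $r_i$ is a function of $S$ once $t$ is fixed, \eqref{eq:OB} follows.

\smallskip\noindent\underline{\emph{Truth-telling.}}
Given the report, $r_i$ has the mean in \eqref{eq:means} and variance $d^2\zeta(1-\zeta)\ell_i$. Switching from a high report to a low one therefore changes $\E_i^t[r_i]$ by $-\chi\zeta d$, and changes $\E_i^t[r_i^2]$ by $d^2\zeta(1-\zeta)+(\chi\zeta d)^2(1-2q)$. So it changes $W_i(x,t)$ by $\zeta d\,G_\omega(x)$, where
\[
G_\omega(x)\coloneqq\frac d2\bigl[1-\zeta+\chi^2\zeta(1-2q)\bigr]-\chi(b+cx).
\]
A report matters only through whether it is low, and $G_\omega$ is nonincreasing because $c\ge0$. Hence \eqref{eq:TT} holds whenever $G_\omega(\omega)=0$.

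The map $\omega\mapsto G_\omega(\omega)$ is continuous on $(-1,\bar x)$ because $F$ is atomless with full support. As $\omega\downarrow-1$, we have $q,\zeta\to0$, $e\to1$, and $d\to\chi/(1-\chi)$. By \eqref{eq:sep},
\[
G_\omega(\omega)\longrightarrow\chi\Bigl(\frac1{2(1-\chi)}+c-b\Bigr)>0.
\]
As $\omega\uparrow\bar x$, we have $q,\zeta\to1$, so the square bracket in $G_\omega$ tends to $-\chi^2<0$. Also $d>0$, and $b+c\omega\ge0$ once $\omega\ge0$. Thus $G_\omega(\omega)<0$ for $\omega$ near $\bar x$. The intermediate value theorem gives a cutoff with $G_\omega(\omega)=0$, and at that cutoff the mechanism is an informative CE.
\end{proof}

\end{document}
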